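# Mixed Tate geometry of the fifth virial coefficient of hard spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the unit-distance varieties attached to the Mayer integrals of five hard spheres. We show that they define mixed Artin–Tate motives with at most three weights, unramified outside 2 and 3. As a consequence, the fifth virial coefficient has a closed form in dimension three and in every higher odd dimension: $\pi^2B_5/B_2^4$ is a rational linear combination of thirteen explicit constants, built from $\pi$, $\arccos(1/3)$, $\sqrt2$, $\sqrt3$, $\log 2$, $\log 3$ and $\mathrm{Li}_2(1/4)$. The constants do not depend on the dimension. We do not compute the rational coefficients.

## 1. Introduction

### 1.1. Description of the problem

The pressure of a gas of hard spheres of unit diameter in $\mathbb R^D$ has the low-density expansion $p/kT=\rho+\sum_{n\ge2}B_n\rho^n$. This paper concerns the arithmetic nature of $B_5$.

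**Definition 1.1.** Let $G$ be a connected graph on $\{1,\dots,5\}$, identified with its set of edges. For $x_1,\dots,x_4\in\mathbb R^D$ and $x_5=0$, put $u_{ij}=|x_i-x_j|^2$. The *Mayer integral* of $G$ with weight $P\in\mathbb Q[u_{ij}]$ is
$$I^D_G(P)=\int_{\{u_e\le 1\text{ for all }e\in G\}}P(u)\,dx_1\cdots dx_4 .$$

Mayer's formula reads
$$B_5=-\frac1{30}\sum_{G\ 2\text{-connected}}(-1)^{|G|}\,I_G^D(1).\tag{1}$$
The coefficient $B_2$ is half the volume of the unit ball, so $B_2\in\mathbb Q\,\pi^{(D-1)/2}$ for odd $D$.

Throughout, $\theta=\arccos(1/3)$. In 1899 Boltzmann [Bo], using an integral evaluated by van Laar, found that for $D=3$
$$\frac{B_4}{B_2^3}=\frac{2707}{4480}+\frac{219}{2240}\frac{\sqrt2}{\pi}-\frac{4131}{4480}\frac{\theta}{\pi}.$$
Nijboer and van Hove [NH] confirmed this value. Closed forms for $B_4$ in higher dimensions were obtained by Clisby–McCoy [CM], Lyberg [Ly] and Urrutia [Ur].

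The next coefficient is known only numerically, with $B_5/B_2^4\approx0.11025$ for $D=3$ [SK]. Ten isomorphism classes of graphs occur in (1). Seven of them had been evaluated by the end of the 1960s (see [RH], [KH] and [Ly, Table V]). The other three are the wheel $W$ with four spokes, the graph $K_5^-$ obtained from $K_5$ by deleting an edge, and $K_5$ itself. It has remained open whether these three integrals, and hence $B_5$, can be expressed through classical constants.

### 1.2. Main results

**Definition 1.2.** Let $\Lambda\subset\mathbb R$ be the $\mathbb Q$-span of the thirteen numbers
$$1,\quad \pi^2,\quad \pi\theta,\quad \theta^2,\quad \sqrt2\,\pi,\quad \sqrt2\,\theta,\quad \sqrt3\,\pi,$$
$$\log2,\quad \log3,\quad \log^22,\quad \log2\,\log3,\quad \log^23,\quad \mathrm{Li}_2(1/4).$$

**Theorem** (Theorem 5.1). *Let $D\ge3$ be odd. Then $I^D_G(P)\in\pi^{2D-4}\Lambda$ for all $G$ and $P$. In particular,*
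$$B_5/B_2^4\in\pi^{-2}\Lambda .$$

This follows from a statement about a motive $M_G^+$, defined in Section 2.3, of which these integrals are periods. We write $\chi_d$ for the quadratic character of $\mathbb Q(\sqrt d)$.

**Theorem** (Theorem 4.6). *The motive $M_G^+$ is mixed Artin–Tate and unramified outside $2$ and $3$. Its simple constituents are among*
$$\mathbb Q(-2),\quad \mathbb Q(-3),\quad \mathbb Q(-3)\chi_{-2},\quad \mathbb Q(-3)\chi_{-3},\quad \mathbb Q(-4).$$

**Remark 1.3.** We prove that the closed form exists and list the constants it may contain. We do not determine the rational coefficients, and some of them may vanish.

### 1.3. Relation with work of Lyberg

Lyberg conjectured that every hard-sphere virial coefficient can be computed analytically in every dimension [Ly, Conjecture 1]. Clisby and McCoy [CM] had expressed a similar expectation. Theorem 5.1 supplies the predicted closed form, in the sense of Remark 1.3, for the first open order $n=5$ and all odd $D\ge3$.

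The works above proceed by successive integration. We instead use the structure theory of mixed Tate motives, which Goncharov [Go] applied to volumes of non-Euclidean simplices.

### 1.4. Examples treated in this paper

Let $K_{2,3}^+$ be $K_{2,3}$ with one edge added inside the part of size three. Corollary 5.2 gives the following shapes for $I_G^D(1)/B_2^4$.

- Five of the ten graphs contain neither $K_4$ nor $K_{2,3}^+$. Their values are rational.
- For $K_{2,3}^+$ the value lies in $\mathbb Q+\mathbb Q\sqrt3/\pi$.
- For $K_4$ with a fifth vertex of degree two, it lies in the span of $1,\ \theta/\pi,\ \sqrt2/\pi,\ \sqrt3/\pi$.
- For the wheel, the four constants involving $\theta$ or $\sqrt2$ are not needed.

The first three items agree with the seven known values in [Ly, Table V].

### 1.5. Further directions

The theorem reduces the exact evaluation of $B_5$ to finding thirteen rational numbers. We do not expect the same picture for even $D$ or for $B_6$. There one meets the moduli of planar, respectively spherical, equilateral pentagons, which should contribute periods of K3 surfaces.

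### 1.6. Organisation of the paper

Section 2 fixes notation and writes the Mayer integrals as periods. Section 3 contains two geometric reductions and a lemma on periods. Section 4 computes the motives, and Section 5 deduces the closed form.

## 2. Background

### 2.1. Motivic notions and notation

Schemes are over $\mathbb Z[1/6]$. Put $F=\mathbb Q(\zeta_{24})$ and $R=\mathbb Z[\zeta_{24},1/6]$. We use motives with rational coefficients and their six operations [CD1].

For a scheme $X$ with structure map $p$, let $h(X)=p_*\mathbb Q$. For $Y\subset X$ closed, let $h(X,Y)$ be the fibre of $h(X)\to h(Y)$. A motive is *Tate* if its pullback to $R$ lies in the thick subcategory generated by the $\mathbb Q(n)$. We call $X$ Tate if $h(X)$ is. We write $H^i(X)$ for the $2$-adic cohomology of $X_{\overline{\mathbb Q}}$, as a representation of $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$.

Besides localisation and smooth base change, we use the following standard facts. Each has a counterpart for $H^*$.

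1. The motive $h(X)$ is unchanged on passing to a torsor under a vector bundle. If the monoid $(\mathbb A^1,\times)$ acts on $X$, then $h(X)=h(0\cdot X)$.
2. There are the projective bundle formula, and Gysin triangles for $\mathbb G_m$-torsors and for closed immersions of smooth schemes.
3. For closed subschemes $Y_e\subset X$, the motive $h(X,\bigcup Y_e)$ is the total fibre of the cube formed by the motives of their intersections. Mayer–Vietoris is a special case.
4. For a finite étale Galois cover $X'\to X$, the motive $h(X)$ is the invariant summand of $h(X')$.

The $2$-adic realisation commutes with the six operations [CD2]. In particular, a Tate motive has lisse cohomology sheaves on $\operatorname{Spec}R$.

### 2.2. Artin–Tate motives and their periods

We recall some results of Levine [Le] and Deligne–Goncharov [DG, §§1–2]. A motive over $\mathbb Q$ that becomes Tate over $F$ has cohomology objects in a Tannakian category $\mathbf{MAT}$. This category has a weight filtration and exact Betti, de Rham and $2$-adic realisations.

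Its simple objects are the $\mathbb Q(n)\chi$, where $\chi$ is a character of $\mathrm{Gal}(F/\mathbb Q)\cong(\mathbb Z/2)^3$. An extension of simple objects splits unless the subobject has the smaller weight. Moreover,
$$\mathrm{Ext}^1\big(\mathbb Q(-n-1)\chi,\mathbb Q(-n)\chi'\big)=(F^\times\otimes\mathbb Q)^{\chi\chi'},\qquad \mathrm{Ext}^1\big(\mathbb Q(-2),\mathbb Q(0)\big)=K_3(\mathbb Q)\otimes\mathbb Q=0.\tag{2}$$

Call an object *unramified* if all its subquotients that are extensions of the first kind have classes in $R^\times\otimes\mathbb Q$. These objects form a Tannakian subcategory. By Kummer theory, it contains every object whose $2$-adic realisation is unramified outside $2$ and $3$.

The *periods* of $N$ are the values of the pairing between $N_{\mathrm{dR}}$ and $N_{\mathrm B}^\vee$, both of which are $\mathbb Q$-vector spaces. For the cohomology of a pair of varieties, this pairing is integration [HM]. The periods of a subquotient of $N^{\oplus k}$ lie in the $\mathbb Q$-span of those of $N$.

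### 2.3. Mayer integrals as periods

We first reduce to dimension three.

**Lemma 2.1.** *For odd $D\ge5$ and any $P$, there is $\widetilde P\in\mathbb Q[u]$ with $I_G^D(P)=\pi^{2D-6}I^3_G(\widetilde P)$.*

*Proof.* Let $\Gamma=(x_i\cdot x_j)_{i,j\le4}$ and $\Delta=\det\Gamma$. The $u_e$ are linear coordinates on the space of symmetric matrices. By Wishart's formula [Mu], Lebesgue measure on $(\mathbb R^D)^4$ pushes forward to $c_D\Delta^{(D-5)/2}d\Gamma$ on the positive cone, where
$$c_D=\pi^{2D-3}\Big/\prod_{j=0}^3\Gamma\Big(\frac{D-j}2\Big)\in\mathbb Q\,\pi^{2D-4}.$$

For $D=3$, let $\Gamma'$ be the Gram matrix of $x_1,x_2,x_3$. It has density $2\pi^2(\det\Gamma')^{-1/2}$. Replacing $x_4$ by its inner products with these three vectors contributes a second factor $(\det\Gamma')^{-1/2}$. Since $\partial\Delta/\partial\Gamma_{44}=\det\Gamma'$, the pushforward is $2\pi^2\delta(\Delta)\,d\Gamma$ on the boundary of the cone.

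Let $E=\sum_e(u_e-1)\partial_{u_e}$, summed over all ten pairs. Expanding in the $u_e-1$, we find $r\in\mathbb Q[u]$ with $\operatorname{div}(rE)=P\Delta^{(D-5)/2}$. Apply the divergence theorem on the compact convex set $\{\Gamma\ge0,\ u_e\le1\text{ for }e\in G\}$. The field $E$ is tangent to the hyperplanes $u_e=1$, so only the boundary $\Delta=0$ contributes. This gives
$$I^D_G(P)=-\frac{c_D}{2\pi^2}\,I_G^3\big(r\,E(\Delta)\big).\qquad\square$$

Let $V$ be the space of matrices $v=\begin{pmatrix}z&x\\y&-z\end{pmatrix}$, written $(z,x,y)$. We give it the quadratic form $v^2=v\cdot v=z^2+xy$. Euclidean three-space is the subset $\{z\in\mathbb R,\ y=\bar x\}$ of $V(\mathbb C)$.

**Definition 2.2.** For a graph $H$ on $n$ vertices, set
$$X_H=\{(x_i)\in V^n/V:\ (x_i-x_j)^2=1\text{ for }ij\in H\},$$
$$d(H)=3(n-1)-|H|,\qquad t(H)=H^{d(H)}(X_H).$$

Let $A=V^5/V\cong\mathbb A^{12}$, and let $Y_G\subset A$ be the union of the quadrics $u_e=1$ for $e\in G$. Let $M_G$ be the cohomology of the pair $(A,Y_G)$ in degree $12$. Let $M_G^+$ be its invariant part under the involution $\iota=-1$ of $A$.

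The domain of $I^3_G(P)$ is a compact chain in $A(\mathbb C)$ with boundary in $Y_G$. The form $P\prod_{i\le4}dz_i\,dx_i\,dy_i$ is regular, of top degree, $\iota$-invariant and defined over $\mathbb Q$. On the chain it equals $(-2i)^4P=16P$ times the Euclidean volume form. Hence $I^3_G(P)$ *is a period of* $M_G^+$.

## 3. General computations

### 3.1. Removing a vertex and fixing a triangle

Let $O=\{v\in V:v^2=1\}$. Sending $v$ to its $+1$ eigenline $\ell$ makes $O$ a torsor under a line bundle on $\mathbb P^1$. The fibre of this bundle at $\ell$ is the isotropic line $\mathfrak n_\ell\subset V$ of nilpotent matrices killing $\ell$. So $h(O)=h(\mathbb P^1)$.

Call a vertex *removable* if it has degree $0$ or $1$, or has degree $2$ and adjacent neighbours. Call $H$ *good* if $X_H$ is Tate and $H^i(X_H)=0$ for $i>d(H)$.

**Lemma 3.1.** *If $v$ is removable and $H-v$ is good, then $H$ is good. We have $t(H)=0$ if $v$ has degree $0$, and $t(H)=t(H-v)(-1)$ otherwise.*

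*Proof.* In degrees $0$ and $1$, the scheme $X_H$ is $X_{H-v}\times V$ and $X_{H-v}\times O$ respectively.

In degree $2$, let $a,b$ be the neighbours and put $e=x_a-x_b\in O$. Then $x_v=(x_a+x_b)/2+w$ with $w\in e^\perp$ and $w^2=3/4$. The plane $e^\perp$ is the sum of the isotropic lines attached to the two eigenlines of $e$. Projecting $w$ to the first of them identifies $X_H$ with a $\mathbb G_m$-torsor over $X_{H-v}$. Apply the Gysin triangle. $\square$

Suppose that $H$ contains a triangle. Let $X'_H\subset X_H$ be the locus on which this triangle has vertices $(\pm\frac12,0,0)$ and $a=(0,1,\frac34)$. The points at unit distance from the first two vertices are
$$b(s)=\big(0,\ s,\ \tfrac3{4s}\big),\qquad s\in\mathbb G_m.$$

**Lemma 3.2.** *If $X_H'$ is Tate, then so is $X_H$. If $X_H'$ has dimension $d(H)-3$ over $\mathbb Q$, then $t(H)=H^{d(H)-3}(X'_H)(-2)$.*

*Proof.* The group $\mathrm{SO}(V)=\mathrm{PGL}_2$ acts simply transitively on unit triangles. So $X_H\cong\mathrm{PGL}_2\times X'_H$, which is a $\mathbb G_m$-torsor over $O\times X_H'$. The cohomology of $\mathrm{PGL}_2$ is $\mathbb Q$ in degree $0$ and $\mathbb Q(-2)$ in degree $3$. Since $X'_H$ is affine, the formula follows by Künneth. $\square$

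### 3.2. Periods of motives with three weights

**Proposition 3.3.** *Let $N\in\mathbf{MAT}$ be unramified, with simple constituents among $\mathbb Q(0)$, $\mathbb Q(-2)$ and $\mathbb Q(-1)\chi$ for $\chi\in\{1,\chi_{-2},\chi_{-3}\}$. Then the real part of every period of $N$ lies in $\Lambda$.*

*Proof.* We show that $N$ is a subquotient of a power of one explicit motive $L$.

(a) *The extensions.* Put $E_\chi=(R^\times\otimes\mathbb Q)^\chi$. The space $E_1$ has basis $2,3$. For $\chi=\chi_d$, the space $E_\chi$ comes from the $\{2,3\}$-units of norm one in $\mathbb Q(\sqrt d)$.

In $\mathbb Q(\sqrt{-2})$ the prime $2$ ramifies and $3$ splits. So $E_{\chi_{-2}}$ is spanned by $\varepsilon=(1+2\sqrt{-2})/3=e^{i\theta}$. In $\mathbb Q(\sqrt{-3})$ neither prime splits, so $E_{\chi_{-3}}=0$.

By (2), the unramified extensions among our five simple objects are described by a quiver. It has $\dim E_\chi$ arrows from $\mathbb Q(-2)$ to $\mathbb Q(-1)\chi$, as many from $\mathbb Q(-1)\chi$ to $\mathbb Q(0)$, and no others. Let $\Pi$ be its path algebra.

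(b) *The motive $L$.* We use four kinds of unramified objects.

- The Kummer motives $\mathcal K_p=H^1(\mathbb G_m,\{1,p\})$ for $p=2,3$. Their periods are spanned by $1$, $\log p$ and $2\pi i$.
- The motive $\mathcal K_\varepsilon=H^1(T,\{1,\varepsilon\})$, where $T$ is the norm-one torus of $\mathbb Q(\sqrt{-2})$. Integrating $d\zeta/(\sqrt{-2}\,\zeta)$ shows that its periods are spanned by $1$, $\sqrt2\,\theta$ and $\sqrt2\,\pi$.
- The motive $\mathbb Q(-1)\chi_{-3}$, whose periods are spanned by $\sqrt3\,\pi$.
- The dilogarithm motive $\mathcal D$ at $1/4$ [BD]. It has constituents $\mathbb Q(0),\mathbb Q(-1),\mathbb Q(-2)$, and its two Kummer classes are $3/4$ and $1/4$ up to sign. Its periods are spanned by $1$, $\log\frac34$, $\mathrm{Li}_2(\frac14)$, $2\pi i$, $2\pi i\log\frac14$ and $\pi^2$.

Set
$$L=(\mathcal K_2\oplus\mathcal K_3)^{\otimes2}\ \oplus\ \mathcal D\ \oplus\ \mathrm{Sym}^2\mathcal K_\varepsilon\ \oplus\ \mathbb Q(-1)\chi_{-3}.$$
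The real parts of its periods span $\Lambda$.

(c) *Faithfulness.* The subquotients of powers of $N\oplus L$ form the category of finite-dimensional modules over a finite-dimensional algebra $\mathcal A$ with $\mathcal A/\operatorname{rad}\mathcal A=\mathbb Q^5$. By Gabriel's theorem [ARS, Ch. III], $\mathcal A$ is a quotient of $\Pi$. Arrows act on a module through its Kummer classes. Paths of length two act through the composites of these classes, which take values in $\bigoplus_\chi E_\chi\otimes E_\chi$.

All five simple objects occur in $L$, and its Kummer classes span every $E_\chi$ at both levels. Write $[p]$ for the class of $p$. The composites for the first summand of $L$ give
$$[2]\otimes[2],\qquad [3]\otimes[3],\qquad [2]\otimes[3]+[3]\otimes[2].$$
The motive $\mathcal D$ gives the non-symmetric tensor $[3/4]\otimes[1/4]$, up to order and sign. The third summand gives $[\varepsilon]\otimes[\varepsilon]$. Together these span $\bigoplus_\chi E_\chi\otimes E_\chi$.

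Thus $\Pi$, and hence $\mathcal A$, acts faithfully on $L$. So $\mathcal A$ embeds in a power of $L$, and $N$ is a subquotient of a power of $L$. $\square$

**Remark 3.4.** The proof also applies to the subquiver on any subset of the vertices. If $\chi_{-2}$ or $\chi_{-3}$ does not occur in $N$, we may drop the corresponding summand of $L$. If $\mathbb Q(0)$ does not occur, we may replace $L$ by its quotient by the part of weight zero.

## 4. Tate motives for unit-distance varieties

A graph on five vertices of minimum degree at least two has as complement a disjoint union of paths and cycles. There are eleven such graphs, and five of them have a removable vertex. Adding the smaller cases, the graphs on two to five vertices with no removable vertex are
$$C_4=K_{2,2},\quad K_4,\quad K_{2,3},\quad C_5,\quad K_{2,3}^+,\quad W,\quad K_5^-,\quad K_5.\tag{3}$$
The Gram determinant of the regular four-simplex is $5/16$, so $X_{K_5}$ is empty over $\mathbb Q$. We treat the other seven graphs in turn.

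### 4.1. The bipartite graphs $K_{2,2}$ and $K_{2,3}$

**Proposition 4.1.** *Both graphs are good. The constituents of $t(K_{2,2})$ are $\mathbb Q(-3)$. Those of $t(K_{2,3})$ are among $\mathbb Q(-4)$ and $\mathbb Q(-3)$.*

*Proof.* Let $m\in\{2,3\}$. Placing the two vertices of the first part at $\pm f$ gives
$$X=X_{K_{2,m}}=\{(f,v_1,\dots,v_m):\ f\cdot v_i=0,\ \ f^2+v_i^2=1\},\qquad d(K_{2,m})=m+3.$$
Let $\tau=f^2\colon X\to\mathbb A^1$, with fibres $X_0$ and $X_1$ over $0$ and $1$. Scaling $f$ contracts $X_0$ onto $O^m$. Scaling the $v_i$ contracts $X_1$ onto $O$.

Introduce
$$\mathcal P=\{(\hat f,\hat v_i)\in O^{m+1}:\hat f\cdot\hat v_i=0\}\cong\mathrm{PGL}_2\times\mathbb G_m^{m-1},\qquad \mathcal C=\{s^2+r^2=1\},$$
and let $\mathcal C_0\subset\mathcal C$ be the four points with $sr=0$. The map $(f,v_i)=(s\hat f,r\hat v_i)$ identifies $X\setminus(X_0\cup X_1)$ with the free quotient $(\mathcal P\times(\mathcal C\setminus\mathcal C_0))/\mu_2^2$. We claim that
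$$h(X,X_0\cup X_1)=\big(h(\mathcal P)\otimes h(\mathcal C,\mathcal C_0)\big)^{\mu_2^2}.\tag{4}$$

Let $j$ be the inclusion of $X\setminus(X_0\cup X_1)$. Since $\mathcal C\to\mathbb A^1$ is finite, (4) follows once we know that $\tau_*j_!\mathbb Q$ restricts to zero at $0$ and at $1$.

On the étale neighbourhood $\{r^2=1-\tau,\ r\neq0\}$ of $0$, substitute $v_i=r\hat v_i$. This identifies $X$ with the pullback of
$$Z=\{(f,\hat v_i):\ f\cdot\hat v_i=0,\ \hat v_i^2=1\}\xrightarrow{\ f^2\ }\mathbb A^1 .$$
Let $Z_0$ be the zero fibre. The localisation triangle at $0$, pushed forward from $\mathbb A^1$, reads
$$\big(h(\mathcal P)\otimes h(\mathbb A^1,\{0\})\big)^{\mu_2}\longrightarrow h(Z,Z_0)\longrightarrow(\text{the restriction at }0).$$
The first term vanishes by homotopy invariance. The second vanishes because scaling $f$ contracts both $Z$ and $Z_0$ onto $O^m$. So the restriction at $0$ is zero. The same argument applies at $1$, with $f=s\hat f$ and the $v_i$ scaled. This proves (4).

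Over $R$ the conic $\mathcal C$ is $\mathbb G_m$, so $X$ is Tate. The pair $(\mathcal C,\mathcal C_0)$ has cohomology only in degree one. The top cohomology of $\mathcal P$ is $H^{m+2}(\mathcal P)=\mathbb Q(-m-1)$. Hence $H^i(X)=0$ for $i>m+3$.

The involution $\hat v_i\mapsto-\hat v_i$ is a rotation about $\hat f$, so it acts trivially on $H^*(\mathcal P)$. Therefore only the part of $H^1(\mathcal C,\mathcal C_0)$ invariant under $r\mapsto-r$ contributes to (4). This part is $H^1(\mathbb A^1,\{0,\pm1\})=\mathbb Q(0)^2$. So $H^{m+3}(X,X_0\cup X_1)$ is a sum of copies of $\mathbb Q(-m-1)$. The only other contribution to $H^{m+3}(X)$ is $H^6(O^3)=\mathbb Q(-3)$, when $m=3$. $\square$

### 4.2. The ring, $C_5$

Orient the cycle, so that $X_{C_5}=\{(e_1,\dots,e_5)\in O^5:\sum e_i=0\}$. Let $\ell_i$ be the $+1$ eigenline of $e_i$. Projection to eigenlines is a standard device for Fuchsian systems and hyperpolygon spaces (compare [Ko]). Let $X^\circ_{C_5}$ be the open subscheme on which the $\ell_i$ are not all equal.

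**Proposition 4.2.** *The scheme $X^\circ_{C_5}$ is Tate and has the same generic fibre as $X_{C_5}$. It contains $X_H$ for every graph $H\supsetneq C_5$ on the same vertices. The constituents of $t(C_5)$ are $\mathbb Q(-4)$.*

*Proof.* If all the $\ell_i$ agree, the $e_i$ are simultaneously upper triangular with diagonal $(1,-1)$. Then $\sum e_i=0$ forces characteristic $5$. In that case every chord has squared length $(e_i+e_{i+1})^2=4\ne1$. This proves the statements about the generic fibre and about $X_H$.

Suppose that there are exactly two eigenlines, with multiplicities $k$ and $5-k$. In the basis they define, $\sum e_i$ has diagonal entry $2k-5\in\{\pm1,\pm3\}$. This is impossible over $\mathbb Z[1/6]$.

So $X^\circ_{C_5}$ maps to the open set $U\subset(\mathbb P^1)^5$ of tuples with at least three distinct entries. The lines $\mathfrak n_\ell$ for three distinct $\ell$ span $V$. Hence $\sum e_i=0$ is an affine-linear system of rank three on each fibre of $O^5|_U$. It follows that $X^\circ_{C_5}$ is a torsor under a rank two vector bundle on $U$.

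We obtain $U$ from $(\mathbb P^1)^5$ by removing first the small diagonal, of codimension four, and then fifteen disjoint copies of $(\mathbb P^1)^2\setminus\text{diagonal}\cong O$, of codimension three. The Gysin triangles show that $U$ is Tate. They also show that $H^7(U)$ is built from $H^0(\mathbb P^1)(-4)$ and $H^2(O)(-3)$. $\square$

### 4.3. The tetrahedron and the bipyramid, $K_4$ and $K_5^-$

**Proposition 4.3.** *Both graphs are good. We have $t(K_4)=\mathbb Q(-2)\oplus\mathbb Q(-2)\chi_{-2}$, and the $\iota$-invariant part of $t(K_5^-)$ is $\mathbb Q(-2)^2$.*

*Proof.* The equation $(b(s)-a)^2=1$ is $3s^2-2s+3=0$, with roots $\varepsilon^{\pm1}$. So $X'_{K_4}=\operatorname{Spec}\mathbb Z[1/6,\sqrt{-2}]$, and $X'_{K_5^-}$ is its square. Apply Lemma 3.2.

On $\mathrm{PGL}_2\times X'$, the involution $\iota$ acts by a translation of the first factor and by reflection in the plane of the triangle on the second. The reflection exchanges the two roots, as does the Galois involution. The invariants of its diagonal action on $(1\oplus\chi_{-2})^{\otimes2}$ are therefore $1\oplus1$. $\square$

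### 4.4. The subdivided tetrahedron, $K_{2,3}^+$

Here we pass to a double cover on which a conic bundle takes the form $\alpha\beta=g$, and then stratify. Quadric fibrations are simplified in this way for two-loop Feynman hypersurfaces in [DHV].

**Proposition 4.4.** *The scheme $X_{K_{2,3}^+}$ is Tate. The constituents of $t(K^+_{2,3})$ are among $\mathbb Q(-3)$ and $\mathbb Q(-3)\chi_{-3}$.*

*Proof.* Take $a$ and $b(s)$ as the part of size two. The last vertex is $(a+b(s))/2+v$, where $v\cdot f=0$ and $v^2=1-f^2$ for
$$f=\frac{b(s)-a}2=\frac{s-1}2\Big(0,1,-\frac3{4s}\Big).$$
So $X'$ has two components. The first is $\{s=1\}\cong O$. On the second, $v=(z,w,\frac{3w}{4s})$, and this component is the conic bundle
$$S:\quad 16s\,z^2+12w^2=(3s+1)(s+3),\qquad s\in\mathbb G_m .$$
The components meet in the conic $4z^2+3w^2=4$. This conic is $\mathbb G_m$ over $R$ and has $H^1=\mathbb Q(-1)\chi_{-3}$.

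Put $s=-3\sigma^2$, $\alpha=2w-4\sigma z$ and $\beta=2w+4\sigma z$. We obtain the étale double cover
$$\widehat S:\quad\alpha\beta=(1-\sigma^2)(1-9\sigma^2),\qquad\sigma\in\mathbb G_m,$$
which is smooth over $\mathbb Z[1/6]$. The locus $\alpha=0$ consists of four disjoint affine lines, and its complement is $\mathbb G_m^2$. Hence $\widehat S$ and $S$ are Tate, and there is an exact sequence
$$\mathbb Q(-1)^4\longrightarrow H^2(\widehat S)\longrightarrow\mathbb Q(-2).$$

The last term is generated by the image of the regular form $d\log\sigma\wedge d\log\alpha=-d\log\sigma\wedge d\log\beta$. The deck transformation sends $\sigma$ to $-\sigma$ and exchanges $\alpha$ and $\beta$, so it negates this form. Thus $H^2(S)$ is a sum of copies of $\mathbb Q(-1)$. Mayer–Vietoris and Lemma 3.2 finish the proof. $\square$

### 4.5. The wheel, $W$

**Proposition 4.5.** *The scheme $X_W$ is Tate. The constituents of $t(W)$ are among $\mathbb Q(-2)$ and $\mathbb Q(-3)$.*

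*Proof.* Fix a triangle containing the hub, and let $y_1,y_2$ be its two spokes. The vector $\nu=(0,1,-\frac34)$ is normal to the triangle, and $\nu^2=-\frac34$. The other two spokes are
$$y_4=\tfrac12y_1+\tfrac{s+s^{-1}}2\big(y_2-\tfrac12y_1\big)+\tfrac{s-s^{-1}}2\,\nu,\qquad y_3=\tfrac12y_2+\tfrac{t+t^{-1}}2\big(y_1-\tfrac12y_2\big)+\tfrac{t-t^{-1}}2\,\nu,$$
with $s,t\in\mathbb G_m$. The remaining edge imposes $y_3\cdot y_4=\frac12$, and a direct expansion gives
$$y_3\cdot y_4-\tfrac12=-\frac{3}{32\,st}\,(s-1)(t-1)(3st+s+t+3).$$

So $X_W'$ is the union of two copies of $\mathbb G_m$ and one copy of $\mathbb P^1\setminus\{0,\infty,-3,-\frac13\}$. They meet pairwise at $(1,1)$, $(1,-1)$ and $(-1,1)$. All these points and punctures are rational, and they remain distinct over $\mathbb Z[1/6]$. Hence $X'_W$ is Tate, and $H^1(X'_W)$ is built from $\mathbb Q(0)$ and $\mathbb Q(-1)$. Apply Lemma 3.2. $\square$

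### 4.6. The motive of a Mayer graph

**Theorem 4.6.** *For every connected graph $G$ on five vertices, $M_G^+$ is an unramified object of $\mathbf{MAT}$. Its simple constituents are among $\mathbb Q(-2)$, $\mathbb Q(-4)$ and $\mathbb Q(-3)\chi$ for $\chi\in\{1,\chi_{-2},\chi_{-3}\}$.*

*Proof.* The motive $h(A,Y_G)$ is the total fibre of the cube $H\mapsto h(X_H)$, indexed by the subsets $H\subseteq G$. We modify this cube in characteristic $5$. Replace $X_{K_5}$ by the empty scheme. For each five-cycle, choose an orientation and replace $X_{C_5}$ by $X^\circ_{C_5}$. By Proposition 4.2 the result is still a cube of schemes, and its generic fibre is unchanged.

Every term of the new cube is Tate. Indeed, deleting removable vertices reduces any $H$ to a single vertex or to a graph in (3). The single vertex, $C_4$ and $K_4$ are good, so Lemma 3.1 applies whenever a vertex has been deleted. Propositions 4.1–4.5 cover the remaining cases.

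The total fibre is therefore Tate. Its generic fibre gives $M_G\in\mathbf{MAT}$, and its $2$-adic realisation shows that $M_G$ is unramified. The same holds for the summand $M_G^+$.

The cube yields an $\iota$-equivariant spectral sequence
$$E_1^{p,q}=\bigoplus_{|H|=p}H^q(X_H)\ \Longrightarrow\ H^{p+q}(A,Y_G).$$
Since $d(H)=12-|H|$, every constituent of $M_G^+$ occurs in some $t(H)^\iota$ with $H\subseteq G$. The possibilities are as follows.

| $H$ | possible constituents of $t(H)^\iota$ |
|---|---|
| reduces to a vertex or to $C_4$, or equals $C_5$ | $\mathbb Q(-4)$ |
| $K_{2,3}$ | $\mathbb Q(-4),\ \mathbb Q(-3)$ |
| reduces to $K_4$ | $\mathbb Q(-3),\ \mathbb Q(-3)\chi_{-2}$ |
| $K_{2,3}^+$ | $\mathbb Q(-3),\ \mathbb Q(-3)\chi_{-3}$ |
| $W$ | $\mathbb Q(-3),\ \mathbb Q(-2)$ |
| $K_5^-$ | $\mathbb Q(-2)$ |
| $K_5$ | none |

The simple objects of $\mathbf{MAT}$ are distinguished by their $2$-adic realisations, so the theorem follows. $\square$

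## 5. The fifth virial coefficient

**Theorem 5.1.** *Let $D\ge3$ be odd. For every connected graph $G$ on five vertices and every $P\in\mathbb Q[u]$, we have $I_G^D(P)\in\pi^{2D-4}\Lambda$. In particular, $B_5/B_2^4\in\pi^{-2}\Lambda$.*

*Proof.* By Theorem 4.6, the motive $N=M_G^+(2)$ satisfies the hypotheses of Proposition 3.3. By Section 2.3, the real number $I^3_G(P)$ is $(2\pi i)^2$ times a period of $N$. So it lies in $\pi^2\Lambda$. Lemma 2.1 gives the statement for all odd $D$. The last assertion follows from (1) and $B_2^4\in\mathbb Q\,\pi^{2D-2}$. $\square$

**Corollary 5.2.** *Let $D\ge3$ be odd, and put $J=\pi^2I_G^D(P)/B_2^4\in\Lambda$.*

1. *If $G$ contains no $K_4$, then $J$ can be written without $\pi\theta$, $\theta^2$, $\sqrt2\,\pi$ and $\sqrt2\,\theta$.*
2. *If $G$ contains no $K_{2,3}^+$, then $J$ can be written without $\sqrt3\,\pi$.*
3. *If $G$ contains no $W$, then $J$ lies in the span of $\pi^2$, $\pi\theta$, $\sqrt2\,\pi$ and $\sqrt3\,\pi$.*

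*When several of these hypotheses hold, the corresponding restrictions hold simultaneously.*

*Proof.* Note that $K_5^-$ contains $W$. By the table in Section 4.6, the three hypotheses exclude from $M_G^+(2)$ the constituents $\mathbb Q(-1)\chi_{-2}$, $\mathbb Q(-1)\chi_{-3}$ and $\mathbb Q(0)$ respectively. Apply Remark 3.4. $\square$
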